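# Fundamental Limits of Gaussian Multi-Way Channels With a Common Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K\ge2$ full-duplex terminals that observe the sum of their signals in Gaussian noise. All have the same average power constraint, and each must decode every message. Part of each message must stay hidden from an eavesdropper who observes the same output. We determine the optimal tradeoff between the total rate and the confidential rate for every $K$ and every power. One end of the tradeoff is the sum capacity, including the low-power range that Eswaran and Gastpar settled only under per-symbol constraints. The other end gives the secrecy capacity region in closed form. The inner bound combines linear feedback with compressed descriptions of the terminals' estimation errors. The outer bound combines dependence balance with a transport inequality. Numerical examples illustrate the gains from adaptation.

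**Index Terms:** Multi-way channels, feedback, dependence balance, sum capacity, secrecy capacity region.

## I. Introduction

Terminals that exchange data over a shared bus or a transparent repeater all hear the same signal. This signal carries their messages and also acts as feedback, which lets them correlate their later transmissions. If the medium is untrusted, an eavesdropper hears it too. Two questions arise: how fast can the terminals exchange data, and how much of it can remain secret?

The study of such channels began with Shannon's two-way channel [1]. For two terminals and Gaussian noise, Han [2] showed that adaptation does not increase capacity. Ong [3] obtained capacity results for finite-field and phase-fading three-way channels, and Gündüz *et al.* [4] studied multi-way relaying with nonadaptive encoders.

The closest work is that of Eswaran and Gastpar [5], who studied the Gaussian multi-way channel with a common output. Building on Kramer's Fourier-modulated estimate correction [6], they gave a feedback strategy that is sum-rate optimal above a signal-to-noise ratio (SNR) threshold. They proved optimality at every SNR under per-symbol power constraints, leaving the usual average constraint open below the threshold.

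For the multiple-access channel (MAC) with feedback, Kramer and Gastpar [7] extended the dependence-balance argument of Hekstra and Willems [8] to many users. Sula, Gastpar and Kramer [9] combined it with a Gaussian extremality theorem to find the symmetric sum capacity.

Secrecy has mostly been studied for two terminals. Tekin and Yener [10] used independent Gaussian inputs that mask one another. Pierrot and Bloch [11] added key exchange and key generation, and He and Yener [12] gave outer bounds and showed that feedback can help. Gohari and Kramer [13] developed dependence-balance bounds for general multiterminal wiretap channels. To our knowledge, these works do not determine the secrecy capacity of the common-output Gaussian channel.

### A. Contributions

We solve both problems for every $K\ge2$ and every common power constraint $P>0$.

- **Inner bound.** The terminals run a linear feedback code and share noisy descriptions of their estimation errors. The descriptions let them sustain a chosen input correlation, positive or negative. They travel over the same channel, and their cost is exactly offset by the message information they carry.
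- **Outer bound.** We prove a matching bound for arbitrary adaptive, randomized codes under average power constraints.

Together the bounds give the full tradeoff between total and confidential rate, the sum capacity, and the $K$-dimensional secrecy capacity region.

### B. Organization and Notation

Section II gives the model and Section III the results. Section IV contains examples, and Section V concludes. Proofs are in the appendices.

*Notation:* Logarithms are natural and $[K]=\{1,\dots,K\}$. We write $X_A=(X_k)_{k\in A}$ and $X_{-j}=X_{[K]\setminus\{j\}}$. The all-ones vector is $\mathbf 1$. The standard normal density and distribution function are $\phi$ and $\Phi$.

## II. System Model

At time $i$, all terminals and the eavesdropper observe

$$Y_i=\sum_{k=1}^K X_{k,i}+Z_i,$$

where the $Z_i$ are independent $\mathcal N(0,1)$ variables.

**Definition 1.** A code of length $n$ consists of the following.

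1. Independent uniform messages $W_k=(M_k,M_k')$ of rates $R_k$. The confidential part $M_k$ has rate $R_{s,k}\le R_k$.
2. Encoders that compute $X_{k,i}$ from $(V_k,Y^{i-1})$, with $\sum_i\mathbb E X_{k,i}^2\le nP$. Here $V_k$ consists of $W_k$ and private randomness. The $V_k$ are independent of each other and of the noise.
3. Decoders, one for each terminal $j$, that estimate $W=(W_1,\dots,W_K)$ from $(V_j,Y^n)$.

**Definition 2.** A tuple $(R_k,R_{s,k})_{k\in[K]}$ is *achievable* if it lies in the closure of the tuples admitting codes with vanishing error probability and $I(M;Y^n)/n\to0$, where $M=(M_1,\dots,M_K)$.

The *rate–secrecy region* $\mathcal C$ is the set of pairs $(R,R_s)=(\sum_kR_k,\sum_kR_{s,k})$ arising from achievable tuples. The *sum capacity* is the largest such $R$. The *secrecy capacity region* is the set of achievable vectors $(R_{s,k})_k$.

## III. Main Results

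For $0\le\gamma\le K$, define

$$f(\gamma)=\frac{K}{2(K-1)}\log\bigl(1+P\gamma(K-\gamma)\bigr),\qquad g(\gamma)=\frac12\log(1+KP\gamma).$$

The parameter $\gamma$ is a beamforming gain: the sum of the inputs has power $KP\gamma$, and independent inputs give $\gamma=1$. Appendix C shows that there is a unique $\gamma_0\in(1,K)$ such that $f>g$ on $(0,\gamma_0)$ and $f<g$ on $(\gamma_0,K]$.

### A. Inner Bound

Each terminal maps its message to a Gaussian codeword and then repeats three operations:

- (a) It transmits the scaled error in a shared estimate of its codeword.
- (b) It sends the others a noisy description of that error, compressed against their side information in the manner of Wyner and Ziv [14].
- (c) It updates the shared estimate using the channel output and all the descriptions.

The messages of one block then supply a secret key for the next.

**Theorem 1.** Let $\gamma\in[0,\gamma_0]$. Every tuple satisfying

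$$R_{s,k}\le R_k\le \frac{f(\gamma)}K\quad(k\in[K]),\qquad \sum_kR_{s,k}\le f(\gamma)-g(\gamma)$$

is achievable.

*Proof:* See Appendix A. ∎

**Remark 1.** At $\gamma=\gamma_0$ no descriptions are needed, and the linear recursion is Kramer's [6]. The descriptions make the smaller gains available. Gains below one, which correspond to negatively correlated inputs, are the ones that maximize secrecy.

### B. Outer Bound

The $V_k$ start out independent, so any dependence among them given $Y^n$ must be created by the channel [7], [8]. A secret shared by all terminals accounts for $K-1$ times its entropy in such dependence [15]. We combine these facts with a sharp inequality for a single channel use.

**Theorem 2.** For every achievable tuple there is a $\gamma\in[0,\gamma_0]$ such that

$$\sum_kR_k\le f(\gamma),\qquad\sum_kR_{s,k}\le f(\gamma)-g(\gamma).$$

*Proof:* See Appendix B. ∎

### C. Capacity Results

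**Theorem 3.** For every $K\ge2$ and $P>0$, the following hold.

1. The rate–secrecy region is
$$\mathcal C=\bigcup_{0\le\gamma\le\gamma_0}\bigl\{(R,R_s):0\le R_s\le R\le f(\gamma),\ R_s\le f(\gamma)-g(\gamma)\bigr\}.$$
2. The sum capacity is $f(\min\{\gamma_0,K/2\})$.
3. The secrecy capacity region is the simplex $\{R_{s,k}\ge0,\ \sum_kR_{s,k}\le C_s\}$, where
$$C_s=f(\gamma_s)-g(\gamma_s),\qquad \gamma_s=\frac{KP-2+\sqrt{K^2P^2+4P+4}}{2(K+1)P}.$$
Moreover, $1/2<\gamma_s<K/(K+1)$.

*Proof:* See Appendix C. ∎

**Remark 2.** The cuts that isolate single terminals bound the sum rate by $f(K/2)$. For $K\ge3$, this value is attained exactly when $P\ge P_K$, where $P_K$ is the positive solution of

$$(1+K^2P/4)^K=(1+K^2P/2)^{K-1}.$$

Below $P_K$, the sum capacity is $g(\gamma_0)$, which is also the feedback sum capacity of the MAC [9]. In this range, the fact that each decoder already knows one message does not increase the sum rate.

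## IV. Numerical Examples

**Example 1 (sum capacity).** The threshold grows quickly with $K$. We have $P_3=2(1+\sqrt5)/9\approx0.719$, $P_{10}\approx20.3$ and $P_{20}\approx5.2\times10^3$.

For $K=10$ and $P=0.9436$, we obtain $\gamma_0\approx2.959$ and a sum capacity of $1.682$ nats. Independent inputs give $f(1)\approx1.250$, while $f(K/2)\approx1.779$.

**Example 2 (secrecy).** For $K=2$ and $P=5/3$, we have $\gamma_s=3/5$, so the optimal input correlation is $-2/5$. Then

$$C_s=\log(12/5)-\tfrac12\log3\approx0.326.$$

Independent Gaussian inputs, as used in [10], give $f(1)-g(1)\approx0.248$.

**Example 3 (extreme powers).** As $P\to0$, we have $\gamma_s\to1/2$ and $C_s\sim KP/(8(K-1))$. As $P\to\infty$, we have $\gamma_s\to K/(K+1)$ and

$$C_s=\frac1{2(K-1)}\log\left[KP\left(\frac K{K+1}\right)^{K+1}\right]+o(1).$$

## V. Conclusion

We have determined the sum capacity, the secrecy capacity region and the tradeoff between them for the common-output Gaussian multi-way channel with equal powers. Positive input correlation raises the total rate when $K\ge3$, while negative correlation raises the confidential rate. Our results do not cover unequal powers or terminals with different noises.

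## Appendix A: Proof of Theorem 1

By closure, we may assume $0<\gamma<\gamma_0$ and $\gamma\ne1$.

Call a code a *$\gamma$-code* if it has no private randomness, all terminals have the same rate, and $\sum_iX_{k,i}^2\le nP$ always holds. It *fails* if a decoding error occurs or if $\sum_i(\sum_kX_{k,i})^2>nKP\gamma$.

Let $R^*$ be the supremum of the per-terminal rates of $\gamma$-codes with vanishing failure probability. It is finite, and time division at low power shows that it is positive. Parts A–D prove $R^*\ge f(\gamma)/K$, and Part E adds secrecy.

Fix $Q<P$ close enough to $P$ that $f(\gamma)>g(\gamma)$ still holds with $Q$ in place of $P$. Put

$$r=\frac1{2(K-1)}\log\bigl(1+Q\gamma(K-\gamma)\bigr).$$

### A. A Stationary Gaussian State

**Lemma 1.** There exist $\beta>1$, $\tau\ge0$, a diagonal unitary matrix $\Omega$ and a positive definite matrix $J$ such that

$$\beta J=\Omega(J+\mathbf 1\mathbf 1^{\mathsf T}+\tau I)\Omega^*,\qquad (J^{-1})_{kk}=Q,\qquad J^{-1}\mathbf 1=Q\gamma\mathbf 1.\tag{1}$$

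*Proof:* If $\gamma<1$, take

$$\Omega=I,\quad \beta=1+\frac{Q\gamma(K-\gamma)}{1-\gamma},\quad\tau=\frac{(K-1)\gamma}{1-\gamma},\quad J=\frac{\mathbf 1\mathbf 1^{\mathsf T}+\tau I}{\beta-1}.$$

Then $J^{-1}$ has eigenvalue $Q\gamma$ on $\mathbf 1$ and eigenvalue $Q(K-\gamma)/(K-1)$ on its orthogonal complement. This gives (1).

If $\gamma>1$, use the Fourier modulation of [6], $\Omega=\operatorname{diag}(e^{2\pi \mathrm ik/K})_{k\in[K]}$. The vectors $e_l=\Omega^l\mathbf 1/\sqrt K$, $l\in[K]$, are orthonormal. For $\beta\ge\beta_0:=(1+KQ\gamma)^{1/K}$, set

$$b=\frac K{\beta^K-1},\qquad a=\frac1{Q\gamma}-b\ge0,\qquad\tau=(\beta-1)a,$$

and let $J=\sum_l\lambda_le_le_l^*$ with $\lambda_l=a+b\beta^{K-l}$.

We have $\beta\lambda_1=\lambda_K+K+\tau$ and $\beta\lambda_{l+1}=\lambda_l+\tau$ for $l<K$, which is the first identity in (1). The third follows from $\lambda_K=1/(Q\gamma)$. Every diagonal entry of $J^{-1}$ equals $Q\gamma\sigma(\beta)/K$, where

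$$\sigma(\beta)=\sum_{i=0}^{K-1}\left(1+KQ\gamma\,\frac{\beta^i-1}{\beta^K-1}\right)^{-1}.$$

As $\beta\to\infty$, $\sigma(\beta)\to K>K/\gamma$. Our choice of $Q$ means $\beta_0^{K-1}<1+Q\gamma(K-\gamma)$, so

$$\sigma(\beta_0)=\sum_{i=0}^{K-1}\beta_0^{-i}=\frac{KQ\gamma}{1+KQ\gamma-\beta_0^{K-1}}<\frac K\gamma.$$

By continuity, some $\beta>\beta_0$ has $\sigma(\beta)=K/\gamma$. ∎

### B. An Ideal Scheme

We send a complex symbol $S$ as the real pair $\sqrt2(\operatorname{Re}S,\operatorname{Im}S)$. Two real channel uses then form one complex use with $\mathcal{CN}(0,1)$ noise.

Start from $S_1=\Theta\sim\mathcal{CN}(0,I)$. At steps $t=1,\dots,T$, terminal $k$ transmits $S_{k,t}$. Suppose for now that all terminals observe both

$$Y_t=\mathbf 1^{\mathsf T}S_t+Z_t\qquad\text{and}\qquad U_t=\sqrt\tau S_t+N_t,$$

where the $N_t\sim\mathcal{CN}(0,I)$ are independent. They update

$$S_{t+1}=\sqrt\beta\,\Omega\bigl(S_t-\mathbb E[S_t\mid Y_t,U_t]\bigr).$$

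Since $\Omega$ is diagonal, each terminal can compute its own coordinate.

The vector $S_t$ is Gaussian and independent of the earlier observations. Its inverse covariance satisfies

$$J_{t+1}=\beta^{-1}\Omega(J_t+\mathbf 1\mathbf 1^{\mathsf T}+\tau I)\Omega^*.$$

This map is a contraction, so $J_t\to J$. For all large $T$, therefore,

$$\frac1T\sum_t\operatorname{Var}(S_{k,t})<P,\qquad\frac1T\sum_t\operatorname{Var}(\mathbf 1^{\mathsf T}S_t)<KP\gamma.\tag{2}$$

Let $O=(Y_t,U_t)_{t\le T}$. Unwinding the recursion gives $\operatorname{Var}(\Theta_k\mid O)=\beta^{-T}\operatorname{Var}(S_{k,T+1})$, and hence

$$I(\Theta_k;O)=(\log\beta+o(1))\,T.\tag{3}$$

Let $J^{(j)}$ denote $J$ with row and column $j$ removed. It is the inverse covariance of $S_{-j}$ given $S_j$ when $S\sim\mathcal{CN}(0,J^{-1})$. By (1),

$$\det(J^{(j)}+\mathbf 1\mathbf 1^{\mathsf T}+\tau I)=\beta^{K-1}\det J^{(j)},$$

$$\frac{\det(J^{(j)}+\mathbf 1\mathbf 1^{\mathsf T})}{\det J^{(j)}}=1+\operatorname{Var}(\mathbf 1^{\mathsf T}S\mid S_j)=1+Q\gamma(K-\gamma).$$

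It follows that

$$b_t:=\frac1{K(K-1)}\sum_jI(S_{-j,t};U_{-j,t}\mid S_{j,t},Y_t)\longrightarrow\log\beta-2r.\tag{4}$$

### C. Compressing the Descriptions

We run independent copies of the ideal scheme in parallel. In each copy, a shared uniform permutation $\Pi$ assigns coordinates to terminals. Subscripts now refer to terminals. Fix a step $t$ and omit it from the random variables.

For distinct $j,k\notin B$, the quantity $h(U_k\mid U_B,S_j,Y,\Pi)$ depends only on $|B|$ and is nonincreasing in $|B|$. So the last $|A|$ terms of the chain rule for $h(U_{-j}\mid S_j,Y,\Pi)$ have at most the overall average. For $A\subseteq[K]\setminus\{j\}$ and $\bar A=[K]\setminus(A\cup\{j\})$, this gives

$$h(U_A\mid U_{\bar A},S_j,Y,\Pi)-|A|\log\pi e\le|A|\,b_t.\tag{5}$$

We use the strong functional representation lemma of Li and El Gamal [16, Theorem 1 and its proof]. For any pair $(S,U)$ with $I=I(S;U)<\infty$, it provides a variable $\Xi$ independent of $S$, an integer $L$ determined by $(S,\Xi)$, and a version of $U$ determined by $(L,\Xi)$. The joint law of $(S,U)$ is preserved, and $H(L)\le I+\log_2(I+1)+4$, measured in bits.

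Apply it to $(S_k^m,U_k^m)$ for a group of $m$ copies, with independent shared variables $\Xi_k$. The descriptions then have exactly their ideal joint law. For $k\in A$, let

$$C_k=\bigl(U_{\bar A}^m,S_j^m,Y^m,\Pi^m,(U_l^m)_{l\in A,\,l<k}\bigr).$$

Since $\Xi_k$ is independent of $C_k$,

$$\begin{aligned}H(L_k\mid\Xi_k,C_k)&=H(L_k\mid\Xi_k)-I(L_k,\Xi_k;C_k)\\&\le I(S_k^m;U_k^m)-I(U_k^m;C_k)+o(m)\\&=h(U_k^m\mid C_k)-m\log\pi e+o(m).\end{aligned}$$

Summing over $k\in A$ and using (5),

$$H(L_A\mid L_{\bar A},\Xi_{[K]},S_j^m,Y^m,\Pi^m)\le m|A|b_t+o(m).\tag{6}$$

Fix $\eta>0$ and a sufficiently large $m$, and take $N$ independent groups. Each terminal randomly bins its $N$ indices into $e^{Nm(b_t+\eta)}$ bins. By (6), the Slepian–Wolf conditions [17] hold strictly at every terminal. The usual binning argument applies because the indices are countable and have finite entropy. Given the bin indices, every terminal thus recovers all descriptions with probability tending to one as $N\to\infty$.

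### D. Sending the Descriptions Over the Channel

Terminal $k$ uses its message to select $\Theta_k^{Nm}$ from an i.i.d. $\mathcal{CN}(0,1)$ codebook of size $e^{Nm(I(\Theta_k;O\mid\Pi)-\eta)}$.

Fix $0<R'<R^*$. After the transmissions of step $t$, the terminals exchange their bin indices using a $\gamma$-code of rate $R'$. This takes $\lceil Nm(b_t+\eta)/R'\rceil$ real channel uses. Shared random shifts make the indices independent and uniform, so each exchange fails with vanishing probability.

There are only $T$ steps, so the actual scheme agrees with the ideal one with probability tending to one. In the ideal scheme, the copies are i.i.d. and unsent codewords are independent of the observations. The point-to-point coding theorem then shows that each message is decoded from $(O,\Pi)^{Nm}$.

By (2) and the law of large numbers, the input and output energy limits hold with probability tending to one. A terminal that would exceed its input limit sends zeros instead. Finally, we fix a realization of all codebooks and shared randomness for which the failure probability vanishes.

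The result is again a $\gamma$-code, so

$$R^*\ge\frac{I(\Theta_k;O\mid\Pi)-\eta}{2T+\sum_t(b_t+\eta)/R'}.$$

Let $\eta\to0$, $R'\to R^*$ and $T\to\infty$. By (3) and (4),

$$R^*\ge\frac{\log\beta}{2+(\log\beta-2r)/R^*},$$

which rearranges to $R^*\ge r$. Letting $Q\to P$ gives $R^*\ge f(\gamma)/K$.

### E. Confidential Messages

Take $\gamma$-codes of length $n$, per-terminal rate $R_0<f(\gamma)/K$ and vanishing failure probability. Let $p(y\mid w)$ be the output density given $W=w$, and let $q$ be the density of $\mathcal N(0,(1+KP\gamma)I_n)$. Then

$$\log\frac{p(Y^n\mid W)}{q(Y^n)}=ng(\gamma)+\frac{\|Y^n\|^2}{2(1+KP\gamma)}-\frac{\|Z^n\|^2}2.\tag{7}$$

The martingale $\sum_iZ_i\sum_kX_{k,i}$ has variance at most $nK^2P$. Together with the output energy limit, this shows that (7) exceeds $n(g(\gamma)+\eta)$ with probability $\epsilon_n\to0$.

We now apply privacy amplification [18]. Let $\Gamma$ be a uniformly random map from message tuples to a set of size $e^{nR_s}$, where $R_s<KR_0-g(\gamma)-\eta$. Let $\tilde p(w,y)$ be the joint density restricted to the event that (7) is at most $n(g(\gamma)+\eta)$.

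By the Cauchy–Schwarz inequality, the expected total variation distance between $(\Gamma(W),Y^n)$ and an independent pair $(\text{uniform},Y^n)$ is at most

$$\epsilon_n+\frac12\left(e^{nR_s}\sum_w\int\frac{\tilde p(w,y)^2}{q(y)}\,dy\right)^{1/2}\le\epsilon_n+\frac12e^{-n(KR_0-g(\gamma)-\eta-R_s)/2}.$$

Fix maps $\Gamma$ for which this distance is $\delta_n\to0$.

Use the code in $B$ successive blocks, with no confidential data in the first. Split the key $\Gamma(W)$ of each block into shares of rates $R_{s,k}\le R_0$ summing to $R_s$. In the next block, terminal $k$ encrypts its confidential data with its share as a one-time pad. It fills the rest of its message with open data and private randomness.

Fix the confidential data, and suppose all terminals use the correct keys. By induction on $b$, the message tuple of block $b$ together with the earlier outputs is within $(b-1)\delta_n$ in total variation of its law in independent blocks with uniform messages.

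Hence the error probability vanishes, so the correct keys are indeed used with probability tending to one. The whole output is then within $o(1)$ of a law that does not depend on $M$. Since $M$ takes $e^{O(n)}$ values, continuity of conditional entropy gives $I(M;Y^{nB})=o(n)$. Letting $B\to\infty$, $\eta\to0$ and $R_0\to f(\gamma)/K$ completes the proof. ∎

## Appendix B: Proof of Theorem 2

### A. An Inequality for One Channel Use

The next lemma plays the role of the Gaussian extremality theorem in [9]. Its proof uses monotone transport to a Gaussian, as in Talagrand [19]. The derivative bound within it is a one-dimensional instance of Caffarelli's contraction theorem [20].

**Lemma 2.** Let $X_1,\dots,X_K$ have finite second moments and any joint law. Let $Y=\sum_kX_k+Z$ with $Z\sim\mathcal N(0,1)$ independent of them, and put $s=h(Y)-h(Z)$. Then

$$2\sinh s\le\sum_k\sqrt{\mathbb E X_k^2\,\bigl(1-e^{-2I(X_k;Y)}\bigr)}.$$

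*Proof:* Let $X=\sum_kX_k$. Then $Y$ has density $p(y)=\mathbb E\phi(y-X)$ and distribution function $F(y)=\mathbb E\Phi(y-X)$. Put $\psi=\Phi^{-1}\circ F$, so that $G=\psi(Y)$ is standard normal.

The function $\phi\circ\Phi^{-1}$ is concave, so Jensen's inequality gives $p(y)\le\phi(\psi(y))$. Thus $\psi'=p/\phi(\psi)$ lies in $(0,1]$. Since $h(G)=h(Z)$, the variable $D=-\log\psi'(Y)\ge0$ has mean $s$.

Gaussian integration by parts, applied in $Z$ and in $G$ respectively, gives

$$\mathbb E[ZG]=\mathbb E\psi'(Y)=\mathbb Ee^{-D},\qquad\mathbb E[YG]=\mathbb E(\psi^{-1})'(G)=\mathbb Ee^{D}.$$

Both identities are valid because the maps are increasing and the products are integrable. Since $\sinh$ is convex on $[0,\infty)$,

$$\sum_k\mathbb E[X_kG]=2\,\mathbb E\sinh D\ge2\sinh s.$$

Let $\rho_k$ be the correlation coefficient of $X_k$ and $G$, taken as zero if $X_k$ is constant. As $G$ is Gaussian, linear estimation gives $I(X_k;Y)=I(X_k;G)\ge-\frac12\log(1-\rho_k^2)$. Substituting this into $\mathbb E[X_kG]\le|\rho_k|\sqrt{\mathbb EX_k^2}$ proves the lemma. ∎

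### B. Application to a Code

For a code of length $n$, write $V=V_{[K]}$ and

$$s=\frac1nI(V;Y^n),\qquad u=\frac1{nK}\sum_kI(V_k;Y^n).$$

We have $ns=\sum_i[h(Y_i\mid Y^{i-1})-h(Z_i)]$ and $\sum_iI(X_{k,i};Y_i\mid Y^{i-1})\le I(V_k;Y^n)$.

Apply Lemma 2 conditionally on each history $Y^{i-1}$, and average over histories and times. Use convexity of $\sinh$ on the left. On the right, use the Cauchy–Schwarz inequality and concavity of $1-e^{-2x}$. This gives

$$2\sinh s\le K\sqrt{P(1-e^{-2u})}.$$

Define $\gamma_n\ge0$ by $e^{2s}=1+KP\gamma_n$. The inequality becomes $1-e^{-2u}\ge P\gamma_n^2/(1+KP\gamma_n)$, that is,

$$e^{2(s-u)}\le1+P\gamma_n(K-\gamma_n).\tag{8}$$

Since $u\le s$, this also shows $\gamma_n\le K$.

*Total rate.* Fano's inequality at terminal $j$ gives

$$n\sum_{k\ne j}R_k\le I(V_{-j};Y^n\mid V_j)+o(n)=ns-I(V_j;Y^n)+o(n).$$

Summing over $j$ and using (8),

$$\sum_kR_k\le\frac{K(s-u)}{K-1}+o(1)\le f(\gamma_n)+o(1).$$

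*Confidential rate.* Independence of the $V_k$ gives the dependence-balance identity

$$n(s-Ku)=\sum_{j=2}^KI(V_j;V_{[j-1]}\mid Y^n).$$

Both $(V_j,Y^n)$ and $(V_1,Y^n)$ determine $M$ with vanishing error probability. By Fano's inequality and secrecy, each summand is therefore at least $H(M\mid Y^n)-o(n)=n\sum_kR_{s,k}-o(n)$. Hence

$$\sum_kR_{s,k}\le\frac{K(s-u)}{K-1}-s+o(1)\le f(\gamma_n)-g(\gamma_n)+o(1).$$

Take a subsequence along which $\gamma_n\to\gamma\in[0,K]$. Both bounds pass to the limit. The second forces $f(\gamma)\ge g(\gamma)$, so $\gamma\le\gamma_0$. ∎

## Appendix C: The Parameter $\gamma_0$ and Proof of Theorem 3

For $\gamma>0$, the difference $f-g$ has the sign of $1+P\gamma(K-\gamma)-(1+KP\gamma)^{1-1/K}$. Dividing by $P\gamma$ shows that this is the sign of $K-\kappa(\gamma)$, where

$$\kappa(\gamma)=\gamma+(K-1)\int_0^1(1+KP\gamma t)^{-1/K}\,dt.$$

The function $\kappa$ is convex, with $\kappa(0)<K$, $\kappa(1)<K$ and $\kappa(K)>K$. This proves the stated properties of $\gamma_0$.

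**Part 1** follows from Theorems 1 and 2 by dividing the rates equally among the terminals.

**Part 2** follows because $f$ increases on $[0,K/2]$ and decreases on $[K/2,K]$.

To verify the threshold in Remark 2, put $w=K^2P/4$. The condition $\gamma_0\ge K/2$ reads $K\log(1+w)-(K-1)\log(1+2w)\ge0$. The left side vanishes at $w=0$, tends to infinity, and has a derivative with the sign of $2w-(K-2)$. For $K\ge3$ it therefore has exactly one positive zero.

For **Part 3**, the derivative of $f-g$ has the sign of

$$1-2\gamma+P\gamma\bigl(K-(K+1)\gamma\bigr).$$

The only positive root of this quadratic is $\gamma_s$. The quadratic is positive at $1/2$ and negative at $K/(K+1)$. Thus $\gamma_s$ lies between these values and maximizes $f-g$, and Theorem 2 gives $\sum_kR_{s,k}\le C_s$.

Conversely, $\gamma(K-\gamma)\le K\gamma$ implies $f-g\le f/K$. Every point of the simplex therefore satisfies the conditions of Theorem 1 with $\gamma=\gamma_s$ and $R_k=R_{s,k}$. ∎
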